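\documentclass[prd,fleqn,twocolumn]{revtex4-2}

\usepackage{amsmath,amssymb}
\usepackage[mathscr]{euscript}
\usepackage{hyperref}

\newcommand{\sS}{\mathscr{S}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Htot}{\hat H_{\mathrm{tot}}}
\newcommand{\HE}{\hat H_{\sE}}
\newcommand{\hE}{\hat h_{\sE}}
\newcommand{\HB}{\hat H_{\sB}}
\newcommand{\HC}{\hat H_{\sC}}
\newcommand{\PP}{\hat P_{\Psi}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Statistical mechanics at strong coupling from relational complex time
with a single eigenstate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Relational complex time is known to produce the canonical density of a system
from a global energy eigenstate, if this state is maximally entangled and the
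interaction vanishes or commutes with the Hamiltonian of the environment. For
lattice environments we lift the restriction on the interaction and derive the
required entanglement. An explicit operator on the environment yields the mean
force Gibbs state and its partition function for any coupling strength,
temperature and dimension, with an error exponentially small in the width of a
collar around the system. For every translation invariant Hamiltonian of finite
range, almost all eigenstates of definite momentum qualify. The unmodified
propagator does not achieve this: in the two-dimensional quantum Ising model its
partition function diverges below a finite temperature.
\end{abstract}

\maketitle

A small system $\sS$ can be thermal although it forms a pure state with its
environment $\sE$. Canonical typicality explains this for most states of an
energy shell \cite{Goldstein,Popescu}, also on interacting lattices
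\cite{Mueller}, and the energy of the shell fixes one temperature. A single
eigenstate may contain much more. Garrison and Grover argued from eigenstate
thermalization and numerical evidence that it encodes equilibrium at all
temperatures \cite{Garrison}. Thermal pure states reach any temperature as well
\cite{Sugiura,Chiba}, but by applying the Boltzmann factor to the system itself.
The relational time of Page and Wootters \cite{Page} offers a route on which only
the environment is addressed. After earlier work on its link to temperature
\cite{Vedral,Favalli}, Gemsheim and Rost propagated the environment in complex
time and obtained the canonical density at every temperature from one maximally
entangled eigenstate (MES) \cite{GR24}. Their derivation needs an interaction
that vanishes or commutes with the Hamiltonian of the environment. It also
postulates the MES, which without interaction exists only if the environment
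contains a mirror image of the system's spectrum. General couplings have been
treated for real relational time, where they lead to a memory kernel or to a
potential that depends on the global state \cite{Smith,GR23,Semiao}. To our
knowledge, no equilibrium state has been derived in this way.

Here we derive the equilibrium state of a system coupled with arbitrary strength
to a lattice environment, together with its partition function and an explicit
error bound. Two changes to the relational propagator make this possible. Its
power series is resummed and cut at finite order, and a collar of the environment
around the system is propagated backwards. We show that neither change can be
omitted. We also prove that for translation invariant Hamiltonians almost every
eigenstate has the entanglement we need, without assuming eigenstate
thermalization or decay of correlations.

We start from a normalized eigenstate of the global Hamiltonian,
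\begin{equation}
 \Htot\ket\Psi=E\ket\Psi,\qquad \Htot=\hat H+\HE+\hat V,
 \label{eq:constraint}
\end{equation}
with projector $\PP=\ket\Psi\bra\Psi$. The system has finite dimension and an
arbitrary Hamiltonian $\hat H$. The environment consists of finitely many sites
of finite dimension. Both $\HE$ and the interaction $\hat V$ are sums of
Hermitian terms, each acting on at most $k$ sites of the environment, and we
count $\hat H$ as one further term. The norms of the terms of $\HE$ that act on
any given site add up to at most $J>0$. We abbreviate
\begin{equation}
 g=2kJ,\qquad \hat W=\hat H+\hat V,\qquad \hE=\HE-E,
\end{equation}
and denote by $w$ the sum of the norms of the terms of $\hat W$. It need not be
small. Operator, trace and Hilbert--Schmidt norms are written $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_2$. Complex time is $\Lambda=\beta/2+i\lambda$ with
$\beta\ge0$ and real $\lambda$.

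Let $\sS_0=\sS$, and let $\sS_{j+1}$ consist of $\sS_j$ and the supports of all
terms overlapping with $\sS_j$. We fix $n\ge1$ and a block
$\sB\supseteq\sS_n$ with Hilbert space dimension $D$. This divides the
environment into the collar $\sC=\sB\setminus\sS$ and the far part $\sF$ outside
$\sB$. Let $\HC$ be the sum of the terms inside the collar and
$\HB=\HC+\hat W$. At finite coupling, equilibrium at temperature
$k_BT=1/\beta$ is described by the Hamiltonian of mean force $\hat H^*$
\cite{Talkner},
\begin{equation}
 e^{-\beta\hat H^*}=\frac{\tr_{\sC}e^{-\beta\HB}}{Z_{\sC}},\qquad
 Z^*=\tr e^{-\beta\hat H^*}=\frac{Z_{\sB}}{Z_{\sC}},
 \label{eq:meanforce}
\end{equation}
where $Z_{\sB}=\tr_{\sB}e^{-\beta\HB}$ and $Z_{\sC}=\tr_{\sC}e^{-\beta\HC}$. The
collar serves as the bath, and letting it grow is the usual thermodynamic limit.
Our aim is to obtain \eqref{eq:meanforce} from $\ket\Psi$ by acting on $\sE$
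alone.

For $\hat V=0$ the constraint \eqref{eq:constraint} gives
$e^{\Lambda\hE}\ket\Psi=e^{-\Lambda\hat H}\ket\Psi$, the relation used in
\cite{GR24}. With interaction it still gives
$\hE\hat O\ket\Psi=(\HE\hat O-\hat O\Htot)\ket\Psi$ for every operator $\hat O$.
Starting from $\hat G_0=1$, induction yields
\begin{equation}
 \hE^{\,j}\ket\Psi=\hat G_j\ket\Psi,\qquad
 \hat G_{j+1}=[\HE,\hat G_j]-\hat G_j\hat W .
 \label{eq:G}
\end{equation}
The operator $\hat G_j$ is supported on $\sS_j$. It is a signed sum of products
of $j$ terms, and each product acts on at most $jk$ sites of the environment. We
bound each product by the product of the norms of its factors. In one step of
\eqref{eq:G} the commutator multiplies the sum of these bounds by at most
$2jkJ=gj$, and $\hat W$ multiplies it by $w$. Therefore
\begin{equation}
 \|\hat G_j\|\le\prod_{l=0}^{j-1}(w+gl),
 \label{eq:Gbound}
\end{equation}
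an estimate of a familiar type \cite{Araki69,Arad}.

We compare the $\hat G_j$ with the derivatives of the block operator
\begin{equation}
 \hat U(z)=e^{z\HC}e^{-z\HB}.
\end{equation}
Since $\hat U'=[\HC,\hat U]-\hat U\hat W$, the derivatives $\hat U^{(j)}(0)$ obey
the recursion \eqref{eq:G} with $\HC$ in place of $\HE$. For $j<n$ every term of
$\HE$ overlapping with $\sS_j$ belongs to $\HC$. The first $n$ steps of the two
recursions are thus identical, and
\begin{equation}
 \hE^{\,j}\ket\Psi=\hat U^{(j)}(0)\ket\Psi\qquad(0\le j\le n)
 \label{eq:match}
\end{equation}
holds exactly. Moreover, all $\hat U^{(j)}(0)$ obey the bound
\eqref{eq:Gbound}, so that
\begin{equation}
 \|\hat U(z)\|\le(1-g|z|)^{-w/g}\le2^{w/g}
 \label{eq:disc}
\end{equation}
for $|z|\le a\equiv1/(2g)$.

The power series controls only high temperatures. To go beyond them we include
the backward propagation of the collar and define
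\begin{equation}
 \hat K(z)=e^{-\Lambda\HC}\hat U(z),\qquad \hat K(\Lambda)=e^{-\Lambda\HB}.
 \label{eq:K}
\end{equation}
As in the perturbation theory of equilibrium states \cite{Araki73}, we measure
$\hat K$ in the Hilbert--Schmidt norm of the block. With $x=\re z$,
\begin{equation}
 \|\hat K(z)\|_2^2=\tr_{\sB}\bigl[e^{(2x-\beta)\HC}e^{-2x\HB}\bigr].
\end{equation}
In the eigenbases of $\HC$ and $\HB$ this is a sum of exponentials of $x$ with
non-negative weights, hence a convex function of $x$. At $x=-a$ it equals
$\|e^{-\beta\HC/2}\hat U(-a)\|_2^2$, and at $x=\beta/2+a$ it equals
$\|\hat U(a)e^{-\beta\HB/2}\|_2^2$. We bound both values with \eqref{eq:disc} and
with $\tr_{\sB}e^{-\beta\HC}\le e^{\beta w}Z_{\sB}$, which follows from
$\HC\ge\HB-w$. Convexity then gives
\begin{equation}
 \|\hat K(z)\|_2\le2^{w/g}e^{\beta w/2}\sqrt{Z_{\sB}}
 \label{eq:strip}
\end{equation}
on the whole strip $-a\le\re z\le\beta/2+a$. The strip contains both the origin,
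where \eqref{eq:match} supplies $n$ derivatives, and the point $\Lambda$ we want
to reach.

We pass from one to the other by a conformal change of variable, a standard tool
of resummation \cite{LeGuillou}. Set
\begin{equation}
 \theta=\frac{\pi}{2+g\beta},\qquad
 z(\zeta)=\frac{1}{2ig\theta}\ln\frac{1-\zeta e^{-i\theta}}{1-\zeta e^{i\theta}} .
 \label{eq:map}
\end{equation}
The fraction takes the values $0$, $\infty$ and $-e^{-i\theta}$ on the unit
circle and the value $1$ at $\zeta=0$. It therefore maps the disc $|\zeta|<1$
onto the half plane with arguments in $(-\theta,\pi-\theta)$. Consequently
$z(\zeta)$ maps the disc onto the interior of the strip, with $z(0)=0$. At
\begin{equation}
 \zeta_\Lambda=\cos\theta+i\sin\theta\tanh(g\theta\lambda)
\end{equation}
the fraction equals $e^{i(\pi-2\theta)-2g\theta\lambda}$, so that
$z(\zeta_\Lambda)=\Lambda$. The generating function
\begin{equation}
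 e^{y\,z(\zeta)}=\sum_{j=0}^\infty p_j(y)\,\zeta^j
 \label{eq:poly}
\end{equation}
defines polynomials $p_j$ of degree $j$, which are of Meixner--Pollaczek type.
Our relational propagator is
\begin{equation}
 \hat R(\Lambda)=e^{-\Lambda\HC}\sum_{j=0}^{n}\zeta_\Lambda^{\,j}\,p_j(\hE).
 \label{eq:R}
\end{equation}
It acts on the environment only. Without the cut at order $n$, the sum would be
$e^{\Lambda\hE}$.

To find its effect on $\ket\Psi$, we expand
$\hat K(z(\zeta))=\sum_j\hat K_j\zeta^j$. By \eqref{eq:poly}, the $j$th
coefficient of $\hat U(z(\zeta))$ arises from $p_j(y)$ on replacing each power
$y^l$ with $\hat U^{(l)}(0)$. Hence \eqref{eq:match} implies
\begin{equation}
 \hat R(\Lambda)\ket\Psi=\hat Q\ket\Psi,\qquad
 \hat Q=\sum_{j=0}^n\zeta_\Lambda^{\,j}\hat K_j,
 \label{eq:RQ}
\end{equation}
where $\hat Q$ acts on the block only. By \eqref{eq:K} the complete series sums
to $e^{-\Lambda\HB}$. Parseval's identity on circles $|\zeta|=r\to1$ shows that
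$\sum_j\|\hat K_j\|_2^2$ is at most the square of the right side of
\eqref{eq:strip}. The Cauchy--Schwarz inequality for the terms with $j>n$ now
yields
\begin{subequations}
\label{eq:eps}
\begin{align}
 &\|\hat Q-e^{-\Lambda\HB}\|_2\le\varepsilon\sqrt{Z_{\sB}},\\
 &\varepsilon=2^{w/g}e^{\beta w/2}
 \frac{|\zeta_\Lambda|^{n+1}}{\sqrt{1-|\zeta_\Lambda|^2}} .
\end{align}
\end{subequations}
Since $|\zeta_\Lambda|<1$, this error decreases exponentially with $n$ for every
$\Lambda$. It does not depend on the number of sites in the collar or in the
environment. For $\lambda=0$ we have $\zeta_\Lambda=\cos\theta\le
e^{-\theta^2/2}$ and $\sin\theta\ge2\theta/\pi$, which gives
\begin{equation}
 \varepsilon\le\Bigl(1+\frac{g\beta}{2}\Bigr)2^{w/g}
 \exp\Bigl[\frac{\beta w}{2}-\frac{\pi^2(n+1)}{2(2+g\beta)^2}\Bigr].
 \label{eq:rate}
\end{equation}
Replacing imaginary time evolution by a polynomial in nested commutators is an
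idea known from Hamiltonian learning \cite{Bakshi}, where a degree of order
$\beta^2\ln(1/\varepsilon)$ also occurs \cite{Narayanan}. Here the energy
constraint allows the environment to apply the polynomial on its own.

So far $\ket\Psi$ has been an arbitrary eigenstate. Its entanglement enters
through the reduced density $\hat\omega_{\sB}=\tr_{\sF}\PP$. Suppose that
\begin{equation}
 \|D\,\hat\omega_{\sB}-1\|\le\delta,
 \label{eq:mes}
\end{equation}
where $\delta=0$ describes an MES of block and far environment. By \eqref{eq:RQ},
$\tr_{\sF}[\hat R\PP\hat R^\dagger]=\hat Q\hat\omega_{\sB}\hat Q^\dagger$. With
$\hat T=e^{-\Lambda\HB}$ and $\|\hat T\|_2^2=Z_{\sB}$, H\"older's inequality and
\eqref{eq:eps} give
\begin{align}
 &\|D\,\hat Q\hat\omega_{\sB}\hat Q^\dagger-e^{-\beta\HB}\|_1\nonumber\\
 &\quad\le\delta\|\hat Q\|_2^2
 +\|\hat Q-\hat T\|_2\bigl(\|\hat Q\|_2+\|\hat T\|_2\bigr)
 \le\eta Z_{\sB},
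 \label{eq:block}
\end{align}
where
\begin{equation}
 \eta=(1+\delta)(1+\varepsilon)^2-1 .
\end{equation}
As in \cite{GR24}, we define the normalized density $\hat\rho$ of the system and
its partition function $Z$ by conditioning on the environment,
\begin{equation}
 Z(\Lambda)\,\hat\rho(\Lambda)=\tr_{\sE}[\hat\rho_{\sE}\PP],\qquad
 \hat\rho_{\sE}=\frac{D}{Z_{\sC}}\hat R^\dagger\hat R .
 \label{eq:relational}
\end{equation}
The partial trace does not increase the trace norm. Tracing \eqref{eq:block} over
the collar and dividing by $Z_{\sC}$ therefore gives
$\|Z\hat\rho-e^{-\beta\hat H^*}\|_1\le\eta Z^*$. Taking the trace and using the
triangle inequality, we arrive at our main result. \emph{For every coupling
strength, every complex time $\Lambda$ with $\beta\ge0$, and every eigenstate
obeying \eqref{eq:mes},}
\begin{equation}
 \Bigl|\frac{Z(\Lambda)}{Z^*}-1\Bigr|\le\eta,\qquad
 \Bigl\|\hat\rho(\Lambda)-\frac{e^{-\beta\hat H^*}}{Z^*}\Bigr\|_1\le2\eta .
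 \label{eq:main}
\end{equation}
Here $\hat\rho$ is well defined whenever $\eta<1$.

For $\hat V=0$ all $\sS_j$ equal $\sS$. We may then take an empty collar and
$n\to\infty$, so that $\hat R=e^{\Lambda\hE}$ and $\varepsilon=0$. With
$\delta=0$, Eq.~\eqref{eq:main} reduces to the canonical density of \cite{GR24}.
Entanglement alone guarantees that some operator on the environment steers the
system into a prescribed state \cite{HJW}, but that operator is built from the
target and from the Schmidt vectors. In contrast, \eqref{eq:R} contains only
$\HE$, $E$, $g$ and the choice of $n$ and collar. The operators $\hat H$ and
$\hat V$ reach the result solely through the constraint \eqref{eq:constraint}.

The first bound in \eqref{eq:main} matters for thermodynamics, because the
density fixes $\hat H^*$ only up to a temperature dependent constant
\cite{Talkner}. Energy and entropy at strong coupling are
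$E^*=-\partial_\beta\ln Z^*$ and $S^*=\beta E^*+\ln Z^*$, and they obey
$dS^*=\beta\,dE^*$. Both are reproduced. For $\eta\le1/2$ we have
$|\ln Z-\ln Z^*|\le2\eta$. Further, $E^*-\partial_\beta\ln Z_{\sC}$ is the
thermal mean of $\HB$, which by \eqref{eq:block} differs by at most
$2\eta\|\HB\|$ from its mean in the normalized state $\hat R\ket\Psi$.

Next we show that \eqref{eq:mes} need not be postulated. Let $\Htot$ be any
translation invariant Hamiltonian of finite range on a periodic lattice of
$N=L^d$ sites, with $J$ bounding the sum of the norms of all terms at a site. Let
$\sS$ be a fixed set of sites and $\sB$ a cube of side $\ell$ around it. The
lattice contains $M=\lfloor L/\ell\rfloor^d$ disjoint translates of $\sB$. In any
orthonormal basis of common eigenstates of $\Htot$ and the translations, the
fraction $f$ of states violating \eqref{eq:mes} obeys
\begin{equation}
 f\le2D^2\exp\bigl[-M\delta^2/(2D^4)\bigr].
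 \label{eq:fraction}
\end{equation}
This is a form of weak eigenstate thermalization at infinite temperature
\cite{Keating,Mori}, and we include the short argument to have explicit
constants. Let $\tau$ be the normalized trace, and let $\hat O$ be a traceless
Hermitian operator on $\sB$ with $\|\hat O\|\le1$ and translates
$\hat O_1,\dots,\hat O_M$. Translation invariance and Jensen's inequality give
$e^{uM\langle\hat O\rangle}\le\langle e^{u\sum_r\hat O_r}\rangle$ in each basis
state. The right side averages over the basis to
$\tau(e^{u\hat O})^M\le(\cosh u)^M\le e^{Mu^2/2}$. By Markov's inequality, at
most a fraction $2e^{-Mu^2/2}$ of the states has $|\langle\hat O\rangle|>u$. We
apply this to the $D^2$ operators $\ket\alpha\bra\alpha-1/D$,
$\ket\alpha\bra{\alpha'}+\mathrm{h.c.}$ and
$i\ket\alpha\bra{\alpha'}+\mathrm{h.c.}$, where $\alpha<\alpha'$ label a basis of
the block. In the remaining states all matrix elements of $\hat\omega_{\sB}-1/D$
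have modulus at most $u$, so that $\|D\hat\omega_{\sB}-1\|\le D^2u$. Setting
$u=\delta/D^2$ proves \eqref{eq:fraction}.

Now choose the largest cube with $D\le N^{1/8}$, and $\delta=N^{-1/8}$. The
exponent in \eqref{eq:fraction} is then at least of order $N^{1/4}/\ln N$ in
modulus, while $n$ can be taken proportional to $\ell\sim(\ln N)^{1/d}$. Hence
\emph{$\eta\to0$ as $N\to\infty$, uniformly for bounded $\Lambda$, for all basis
states except a fraction that vanishes faster than any power of $N$.} The
exceptional states do not depend on $\Lambda$. Each of the others encodes all
temperatures, whether the Hamiltonian is integrable or chaotic.

The following observations explain why \eqref{eq:R} differs from the propagator
$e^{\Lambda\hE}$ of \cite{GR24}, and what else it provides.
\begin{itemize}
\item[(A)] The collar factor is needed even if $[\HE,\hat V]=0$. Take the chain
$\Htot=-\sum_i(J_0\sigma^z_i\sigma^z_{i+1}+b\sigma^z_i)$ with one spin as the
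system. All terms commute, so $e^{\Lambda\hE}\ket\Psi=e^{-\Lambda\hat W}\ket\Psi$,
and the sum in \eqref{eq:R} tends to the same vector for large $n$. For
$\delta\to0$ the trace over the two neighbors gives a density proportional to
$e^{\beta b\sigma^z}$, with magnetization $\tanh\beta b$. The equilibrium value
for the infinite chain is
\begin{equation}
 \frac{\sinh\beta b}{\sqrt{\sinh^2\beta b+e^{-4\beta J_0}}},
\end{equation}
and this is what \eqref{eq:main} yields for a growing collar.

\item[(B)] The cut at order $n$ is needed as well. Take the quantum Ising model
$\Htot=\sum_{\langle ii'\rangle}\sigma^z_i\sigma^z_{i'}+\sum_i\sigma^x_i$ on the
square lattice, and any fixed $\sS$ containing the site $0$. There is a finite
$\beta_c$, independent of $\sS$, such that
\begin{equation}
 \lim_{N\to\infty}\bra\Psi e^{\beta\hE}\ket\Psi=\infty\quad(\beta>\beta_c)
 \label{eq:diverge}
\end{equation}
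along every sequence of eigenstates with $\delta\to0$ on each fixed block. By
\eqref{eq:fraction} this is the typical case. The expectation value in
\eqref{eq:diverge} is, up to a constant, the partition function of \cite{GR24}.
The true $Z^*$ never exceeds $e^{\beta w}$ times the dimension of the system. A
fixed collar cannot remove the divergence, since
$e^{-\beta\HC}\ge e^{-\beta\|\HC\|}$.

To prove \eqref{eq:diverge}, let $\hat A=\sigma^z_0$ and
$\mathcal L=[\Htot,\cdot\,]$. Cao \cite{Cao}, building on Bouch \cite{Bouch},
showed for this model that there is a $c>0$ with
\begin{equation}
 \mu_j\equiv\tau(\hat A\,\mathcal L^j\hat A)\ge(cj)^j
 \label{eq:cao}
\end{equation}
for infinitely many even $j$. Both $\mu_j$ and $m_j\equiv\tau(\hat G_j)$ are
independent of $L$ once $L$ is large enough. Between eigenvectors $\ket e$ of
$\HE$ and $\ket{e'}$ of $\Htot$ in the global space, labeled by their
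eigenvalues, \eqref{eq:G} gives
$\bra e\hat G_j\ket{e'}=(e-e')^j\langle e|e'\rangle$. Thus the $m_j$ are the
moments of a probability distribution, and
$\tau(\hat G_l^\dagger\hat G_l)=m_{2l}\le m_{2j}^{l/j}$ for $l\le j$. The
$\hat G_j$ are the derivatives of $e^{z\HE}e^{-z\Htot}$ at $z=0$, and $\hat A$
commutes with $\HE$. Expanding $e^{z\Htot}\hat Ae^{-z\Htot}$ therefore gives
\begin{equation}
 \mathcal L^j\hat A=\sum_{l=0}^j\binom jl(-1)^l\,
 \hat G_l^\dagger\hat A\,\hat G_{j-l}.
\end{equation}
By the Cauchy--Schwarz inequality $\mu_j\le2^j\sqrt{m_{2j}}$, and so
$m_{2j}\ge(cj/2)^{2j}$ whenever \eqref{eq:cao} holds. The odd moments vanish,
because conjugation with $\sigma^y$ on one sublattice and $\sigma^z$ on the other
reverses the sign of every term in $\hat G_j$.

Finally, the exponential lies above each of its Taylor polynomials of odd degree,
and $\bra\Psi\hE^{\,l}\ket\Psi=\bra\Psi\hat G_l\ket\Psi\to m_l$ for every $l$.
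The lower limit of the expectation value in \eqref{eq:diverge} is thus at least
$\beta^{2j}m_{2j}/(2j)!\ge(c\beta/4)^{2j}$ for infinitely many $j$. This proves
the claim with $\beta_c=4/c$.

\item[(C)] Phase transitions are no obstacle to \eqref{eq:main}, and a phase can
be selected. We may add to $\HC$ any terms in the collar that do not overlap with
$\sS_{n-1}$ and respect the bounds $k$ and $J$. This leaves \eqref{eq:match} and
all estimates intact. For the classical Ising ferromagnet on the square lattice,
fields on the rim of the collar impose plus boundary conditions. Below the
critical temperature, $\hat\rho$ then shows the spontaneous magnetization in the
limit of a large collar, although $\ket\Psi$ is locally at infinite temperature.

\item[(D)] The same operator generates real time. For $\beta=0$,
Eq.~\eqref{eq:disc} gives $\|\hat K(z)\|=\|\hat U(\re z)\|\le2^{w/g}$ on the
strip. Cauchy's estimate yields $\|\hat K_j\|\le2^{w/g}$, and with
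$t=\tanh(\pi g|\lambda|/2)$,
\begin{equation}
 \|\hat Q-e^{-i\lambda\HB}\|\le2^{w/g}\,\frac{t^{n+1}}{1-t}.
\end{equation}
For any eigenstate and any state $\ket\chi$ of $\sF$, the conditional state
$\bra\chi\hat R(i\lambda)\ket\Psi=\hat Q\langle\chi|\Psi\rangle$ therefore
evolves under $\HB$ up to this relative error. The generator contains the full
interaction and does not depend on $\ket\Psi$.
\end{itemize}

Eigenstates away from the center of the spectrum violate \eqref{eq:mes} for small
$\delta$. They can still be used if the conditioning compensates for unequal
Schmidt coefficients, as proposed for $\hat V=0$ in \cite{GR24}. Suppose only
that $\hat\omega_{\sB}$ has full rank. Let $\hat\omega_{\sF}=\tr_{\sB}\PP$, with
its inverse taken on its support, and replace
\begin{equation}
 \hat R\;\to\;(D\hat\omega_{\sF})^{-1/2}\hat R
 \label{eq:flatten}
\end{equation}
in \eqref{eq:relational}. The new factor commutes with $\hat Q$ and turns
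$\ket\Psi$ into an exact MES $\ket{\Psi_M}$. By \eqref{eq:RQ} the operator
\eqref{eq:flatten} thus maps $\ket\Psi$ to $\hat Q\ket{\Psi_M}$, whether or not
$\ket{\Psi_M}$ is an eigenstate. Hence \emph{\eqref{eq:main} holds with
$\delta=0$ for every eigenstate with $\hat\omega_{\sB}$ of full rank.} The extra
factor depends on the reduced state of the far environment, but it is the same
for all $\Lambda$.

Full rank is typical at every nonzero temperature. In the translation invariant
setting, give the basis states the weights $e^{-\beta_0E}/Z_0$, where $\beta_0$
is any real number and $Z_0=\tr e^{-\beta_0\Htot}$. Define
\begin{equation}
 s=\tfrac12\exp\bigl[-2D(1+|\beta_0|J\ell^d)\bigr].
 \label{eq:s}
\end{equation}
The states for which $\hat\omega_{\sB}$ has an eigenvalue of at most $s/4$ then
have total weight
\begin{equation}
 f_{\beta_0}\le\bigl(1+4/\sqrt s\bigr)^{2D}e^{-Ms},
 \label{eq:rank}
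\end{equation}
which for a fixed block is exponentially small in $N$.

To see this, fix a unit vector $\ket\phi$ of the block. Let $v>0$ be the weight
of the basis states with $\bra\phi\hat\omega_{\sB}\ket\phi\le s$, and let
$\hat\nu$ be their normalized weighted mixture. With $S$ the von Neumann entropy,
the functional $\Phi(\hat\nu)=S(\hat\nu)-\beta_0\tr(\hat\nu\Htot)$ equals
$\ln Z_0+\ln v$, while $\Phi\le\ln Z_0$ for every density. Now put
$\hat\nu'=D^{-1}1_{\sB}\otimes\tr_{\sB}\hat\nu$ and
$\hat\nu_s=(1-s)\hat\nu+s\hat\nu'$. The mean energies of $\hat\nu_s$ and
$\hat\nu$ differ by at most $2sJ\ell^d$. The entropy of a mixture is the average
entropy of its components plus their average relative entropy to the mixture.
Since $S(\hat\nu')\ge S(\hat\nu)$ by subadditivity,
\begin{align}
 S(\hat\nu_s)-S(\hat\nu)&\ge s\,S(\hat\nu'\|\hat\nu_s)\nonumber\\
 &\ge s\Bigl[\frac1D\ln\frac1{2s}-\ln2\Bigr].
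\end{align}
The second line is the monotonicity of the relative entropy under a measurement
of $\ket\phi\bra\phi$, which succeeds with probability $1/D$ in $\hat\nu'$ and at
most $2s$ in $\hat\nu_s$. With \eqref{eq:s}, $\Phi$ increases by at least
$(2-\ln2)s>s$. The operation does not affect the reduced densities of the other
translates of the block, so it can be repeated on all $M$ of them. This gives
$\ln v+Ms\le0$. The unit sphere of the block has a $(\sqrt s/2)$-net of at most
$(1+4/\sqrt s)^{2D}$ unit vectors. If $\hat\omega_{\sB}$ has an eigenvalue of at
most $s/4$, the net vector closest to the eigenvector obeys
$\|\hat\omega_{\sB}^{1/2}\ket\phi\|\le\sqrt s$. Summing $v\le e^{-Ms}$ over the
net proves \eqref{eq:rank}. In \eqref{eq:fraction} and \eqref{eq:rank} ensembles
serve only to count the suitable eigenstates. Equation \eqref{eq:main} refers to
each of them individually.

The conditioning can be realized as one outcome of a measurement on the
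environment. Write $p(\hE)$ for the sum in \eqref{eq:R}, and let $\hat\Pi$
project onto $|\hE|\le\Omega$. Then
$\|(1-\hat\Pi)p(\hE)\ket\Psi\|\le\|\hE\,p(\hE)\ket\Psi\|/\Omega$, and by
\eqref{eq:G} and \eqref{eq:Gbound} the numerator is bounded independently of $N$.
For given $\sB$, $n$, $\Lambda$ and accuracy, we may therefore replace $\hat R$
by $\hat R\hat\Pi$, whose norm is bounded independently of $N$. So is the norm of
the extra factor in \eqref{eq:flatten} outside the exceptional set of
\eqref{eq:rank}. Dividing by the norm gives a Kraus operator whose success
probability stays positive as $N\to\infty$. This probability can be very small
for a large block, so we do not claim an efficient way to prepare thermal states.

In summary, relational complex time yields statistical mechanics at any coupling
strength. The environment alone extracts from one eigenstate the mean force Gibbs
state and the partition function of the system at all temperatures, with the
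error bounds \eqref{eq:rate} and \eqref{eq:main}. For translation invariant
Hamiltonians the necessary entanglement is present in almost every eigenstate of
definite momentum. Like its interaction-free predecessor, the result concerns how
equilibrium is encoded in a stationary state and does not describe relaxation.
Our proof uses bounded local terms, and environments with unbounded couplings,
such as oscillator baths, remain open.

\end{document}
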